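\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,upgreek,enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathscr X}
\newcommand{\m}{\mathfrak m}
\newcommand{\sn}{\mathfrak s}
\newcommand{\ts}{\uptau}
\newcommand{\ev}{\mathsf e}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\rd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\TMCP}{\mathrm{TMCP}}
\newcommand{\TBM}{\mathrm{TBM}}
\newcommand{\step}[2]{\par\smallskip\textbf{Step #1.} \textit{#2.}}

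\begin{document}

\title[From measure contraction to timelike curvature-dimension]{From measure contraction to timelike curvature-dimension conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve Braun's equivalence theorems for timelike curvature-dimension conditions in two ways.

First, consider a measured Lorentzian space which, off a closed null set, is an $n$-dimensional spacetime with a continuous metric, its volume measure, and a time separation that is locally Lipschitz where positive. We prove that measure contraction in both time directions, the ordinary timelike Brunn--Minkowski inequality, all variants of $\TCD_p(K,n)$, and the sharp pathwise density inequality are equivalent. No derivative of the metric and no nonbranching hypothesis is needed.

Second, on arbitrary spaces with measure contraction in both time directions, timelike $p$-essential nonbranching does not depend on $p$. It is equivalent to almost everywhere uniqueness of footpoints on compact sets.
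\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In all that follows, $\X=(M,\mathsf d,\m,\ll,\le,\ts)$ is a causally closed, globally hyperbolic, regular measured Lorentzian geodesic space, where $\mathsf d$ is proper and $\m$ is a fully supported Radon measure. This is the standing assumption of Braun \cite[Ass.~3.1]{B}. The terminology comes from \cite{CM,KS}.

\subsection*{Background}
McCann \cite{Mc} and Mondino--Suhr \cite{MS} described timelike Ricci bounds by optimal transport. Cavalletti and Mondino \cite{CM} drew two synthetic notions from this. The timelike curvature-dimension condition concerns transports between two diffuse measures. The weaker timelike measure-contraction property concerns only transports to a point. Braun introduced versions of both based on Rényi's entropy and proved two equivalence theorems.
\begin{itemize}
\item If $\X$ is timelike $p$-essentially nonbranching, then $\TCD_p^*(K,N)$, $\TCD_p^e(K,N)$, their weak forms, and a pathwise density inequality are equivalent \cite[Thm.~1.5]{B}.
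\item On a smooth $n$-dimensional spacetime with its volume measure, $\TCD_p^*(K,n)$ and $\TMCP^*(K,n)$ are both equivalent to $\mathrm{Ric}\ge K$ in timelike directions \cite[Thm.~1.2, Thm.~A.4]{B}. Braun and Ohta \cite{BO} added the sharp condition $\TCD_p(K,n)$.
\end{itemize}

The second result passes through the Ricci tensor. So does Farooqui's characterization by the timelike Brunn--Minkowski inequality on $C^2$ spacetimes. On nonsmooth spaces he needs essential nonbranching and a stronger inequality formulated along optimal transports; see \cite{F} for both results and \cite{MPR1,MPR2} for their Riemannian models. For Lipschitz metrics with a distributional Ricci bound, Braun and Sálamo Candal \cite{BS} obtain measure contraction, and reach the curvature-dimension condition under a nonbranching hypothesis.

\subsection*{Objective}
We pass from measure contraction to the curvature-dimension condition without a Ricci tensor. On noncollapsed spaces this extends the list of \cite[Thm.~1.5]{B} and removes its hypothesis. On general spaces we show that this hypothesis is one geometric condition, the same for all $p$.

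\subsection*{Setting}
A \emph{geodesic} is a timelike maximizer $\gamma\colon[0,1]\to M$ with $\ts(\gamma_s,\gamma_t)=(t-s)L(\gamma)$ for $s<t$, where $L(\gamma):=\ts(\gamma_0,\gamma_1)>0$. Set $\ev_t(\gamma):=\gamma_t$. Let $Z_t(A,B)$ be the set of points $\gamma_t$ on geodesics from $A$ to $B$. We write $A\ll B$ if $x\ll y$ for all $x\in A$ and $y\in B$.

Let $p\in(0,1)$. An \emph{optimal plan} is a finite nonzero measure $\bpi$ on geodesics such that $(\ev_0,\ev_1)_\sharp\bpi$ maximizes the integral of $\ts^p$ among causal couplings of its marginals, with finite maximum. We write $\mu_t:=(\ev_t)_\sharp\bpi$, and $\rho_t$ for its $\m$-density if it exists. A timelike $p$-dualizable pair \cite[Sec.~2.3]{B} admits a chronological optimal coupling of finite cost, which is all we use about such pairs. A set of geodesics is \emph{timelike nonbranching} if no two of its members share an initial or a final segment. The space is \emph{timelike $p$-essentially nonbranching} if every optimal plan between compactly supported, absolutely continuous measures is concentrated on such a set.

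Let $\sn_\kappa$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. For $K\in\R$ and $N>1$ put
\[
\sigma_{K,N}^{(t)}(\theta):=\frac{\sn_{K/N}(t\theta)}{\sn_{K/N}(\theta)},\qquad
\tau_{K,N}^{(t)}(\theta):=t^{1/N}\,\sigma_{K,N-1}^{(t)}(\theta)^{1-1/N},
\]
where $\sigma_{K,N}^{(t)}(\theta):=\infty$ if $K\theta^2\ge N\pi^2$. We recall the conditions of \cite[Def.~3.2, 3.3, 3.34, 4.1, 4.19]{B}.
\begin{itemize}
\item $\TCD_p(K,N)$ asks that each compactly supported, absolutely continuous, timelike $p$-dualizable pair admit an optimal plan and a chronological optimal coupling $\pi$ such that, for all $t$ and all $N'\ge N$,
\[
\int\rho_t^{1-1/N'}\rd\m\ge\int\big[\tau_{K,N'}^{(1-t)}(\ts)\,\rho_0(x)^{-1/N'}+\tau_{K,N'}^{(t)}(\ts)\,\rho_1(y)^{-1/N'}\big]\rd\pi(x,y).
\]
Here $\rho_t\m$ is the absolutely continuous part of $\mu_t$. The reduced condition $\TCD_p^*(K,N)$ has $\sigma$ in place of $\tau$.
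\item $\TCD_p^e(K,N)$ asks instead, for pairs of finite entropy, that $\mathscr U:=e^{-\Ent_\m/N}$ obey $\mathscr U(\mu_t)\ge\sigma_{K,N}^{(1-t)}(\theta)\mathscr U(\mu_0)+\sigma_{K,N}^{(t)}(\theta)\mathscr U(\mu_1)$ with $\theta:=\|\ts\|_{L^2(\pi)}$.
\item The weak forms of these three conditions test only compactly supported, strongly timelike $p$-dualizable pairs.
\item $\TMCP$, $\TMCP^*$, and $\TMCP^e$ ask for the respective inequality without its second summand, when $\mu_1=\delta_y$ and $\mu_0$ is compactly supported, absolutely continuous, and concentrated on $I^-(y)$. They hold \emph{in both time directions} if they hold for $\X$ and for its causal reversal.
\end{itemize}
Finally, $\TBM(K,N)$ is the timelike Brunn--Minkowski inequality
\[
\m[Z_t(A_0,A_1)]^{1/N}\ge\inf_{A_0\times A_1}\tau_{K,N}^{(1-t)}(\ts)\;\m[A_0]^{1/N}+\inf_{A_0\times A_1}\tau_{K,N}^{(t)}(\ts)\;\m[A_1]^{1/N}
\]
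for compact sets $A_0\ll A_1$ of positive measure. Its version with $\sigma$ is $\TBM^*(K,N)$.

\subsection*{Contributions}
$\blacktriangleright$ Our main result concerns the following spaces. Metrics have signature $+,-,\dots,-$.

\begin{definition}\label{D:nc}
We call $\X$ \emph{noncollapsed of dimension $n\ge2$} if some open set $U\subset M$ with $\m[M\setminus U]=0$ is a smooth $n$-manifold carrying a continuous time-oriented Lorentzian metric $g$ such that the following hold.
\begin{enumerate}[label=\textnormal{\alph*.}]
\item We have $\m=\vol_g$ on $U$.
\item Suppose that in a chart $z_j,z_j'\to z\in U$ and $(z_j'-z_j)/\delta_j\to v$, where $\delta_j\downarrow0$. If $v$ is future timelike, then $z_j\ll z_j'$ for large $j$. If $z_j\le z_j'$ for large $j$, then $v$ is future causal or zero, and $\ts(z_j,z_j')/\delta_j\to|v|_g$.
\item The function $\ts$ is locally Lipschitz on $\{(x,y)\in U^2:x\ll y\}$.
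\end{enumerate}
\end{definition}

Nothing is required on $M\setminus U$. For spacetimes with continuous metric, only c is a restriction. It holds as soon as $g$ is Lipschitz along one timelike vector field, for instance for all stationary continuous metrics; see Proposition~\ref{P:ex}. Such metrics need not have a Ricci tensor, even as a distribution.

\begin{theorem}\label{T:main}
Let $\X$ be noncollapsed of dimension $n$ and let $K\in\R$. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item One of $\TMCP^e(K,n)$, $\TMCP^*(K,n)$, $\TMCP(K,n)$ holds in both time directions.
\item All three hold in both time directions.
\item $\TBM^*(K,n)$ holds.
\item $\TBM(K,n)$ holds.
\item For some $p\in(0,1)$, one of $\TCD_p^e(K,n)$, $\TCD_p^*(K,n)$, $\TCD_p(K,n)$, or one of their weak forms, holds.
\item All six hold for every $p\in(0,1)$.
\item For every $p\in(0,1)$, every absolutely continuous timelike $p$-dualizable pair is joined by an optimal plan $\bpi$, concentrated on a timelike nonbranching set, such that for every $t\in[0,1]$ we have $\mu_t=\rho_t\m$ and
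\begin{equation}\label{E:path}
\rho_t(\gamma_t)^{-1/n}\ge\tau_{K,n}^{(1-t)}(L(\gamma))\,\rho_0(\gamma_0)^{-1/n}+\tau_{K,n}^{(t)}(L(\gamma))\,\rho_1(\gamma_1)^{-1/n}
\end{equation}
for $\bpi$-a.e.\ $\gamma$.
\end{enumerate}
If these hold and $U=M$, every optimal plan between absolutely continuous measures has the properties in \textnormal{(vii)}.
\end{theorem}

The parameter $n$ cannot be replaced by any $N>n$. A time slab of Minkowski space contracts volumes by exactly $(1-t)^n$, so it obeys $\TMCP^*(K,N)$ for small $K>0$, although its Ricci tensor vanishes; compare \cite[Rem.~A.3]{CM}. We have not been able to decide whether property c can be dropped, or whether one time direction suffices in (i).

The proof is modeled on the Jacobian estimate of Cordero-Erausquin, McCann, and Schmuckenschläger \cite{CMS}. In the smooth case, the Hessian at $z$ of the action of a broken geodesic through $x,z,y$ is a sum of two nonnegative matrices. Their determinants are bounded below in terms of the Jacobians of the transport, while measure contraction bounds the trace of their sum. In our setting these matrices do not exist. We replace the plan by a Gibbs measure on triples $(x,z,y)$, the trace by a Fisher information, and the determinants by conditional entropies. Entropic regularization has previously been used to avoid second derivatives of transport potentials in \cite{CP,FGP}.

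$\blacktriangleright$ Our second result needs no manifold structure.

\begin{theorem}\label{T:enb}
Suppose $\TMCP^*(K,N)$ or $\TMCP^e(K,N)$ holds in both time directions, for some $K\in\R$ and $N>1$. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\X$ is timelike $p$-essentially nonbranching for some $p\in(0,1)$.
\item $\X$ is timelike $p$-essentially nonbranching for every $p\in(0,1)$.
\item For every compact $S\subset M$, the function $\ts(x,\cdot)$ has a unique maximizer on $S$ for $\m$-a.e.\ $x\in I^-(S)$, and so does $\ts(\cdot,x)$ for $\m$-a.e.\ $x\in I^+(S)$.
\end{enumerate}
\end{theorem}

In positive signature, Kell \cite{Ke} relates essential nonbranching to optimal maps for a fixed exponent, and \cite{ACCMS} assumes it separately for each exponent involved.

Each weak curvature-dimension condition implies the corresponding measure-contraction property \cite[Prop.~4.9]{B}, \cite[Prop.~3.11]{CM}. It does so in both time directions, being invariant under causal reversal. Hence Theorem~\ref{T:enb} gives the following.

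\begin{corollary}
If $\X$ is timelike $q$-essentially nonbranching for one $q\in(0,1)$, or satisfies \textnormal{(iii)} of Theorem~\ref{T:enb}, then for each $p\in(0,1)$ the five statements of \cite[Thm.~1.5]{B} are equivalent.
\end{corollary}

\subsection*{Organization}
Section~\ref{S:pre} treats contraction of sets and two entropy inequalities. Sections~\ref{S:nc} and~\ref{S:enb} prove Theorems~\ref{T:main} and~\ref{T:enb}, independently of each other. Appendix~\ref{S:app} provides examples for Definition~\ref{D:nc}.

\section{Preliminaries}\label{S:pre}

\subsection{Geodesics and plans}
We use the following facts from \cite[Sec.~2, App.~B]{B} and \cite[Sec.~2]{CM} freely.
\begin{itemize}
\item The function $\ts$ is finite and continuous, the sets $I^\pm(x)$ are nonempty, and any $x\ll y$ are joined by a geodesic.
\item Geodesics whose endpoints range over a compact subset of $\{x\ll y\}$ form a compact set. Up to parametrization, restrictions of geodesics and maximizing concatenations of geodesics are geodesics.
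\item Nonzero measures dominated by an optimal plan are optimal, as are restrictions of an optimal plan to time intervals.
\item The endpoint pairs of an optimal plan lie almost surely in a \emph{cyclically monotone} set. This means that no permutation of finitely many final points which keeps the pairs causal increases $\sum\ts^p$.
\end{itemize}
If two geodesics satisfy $\gamma_t=\gamma_t'$ for some $t\in(0,1)$, the reverse triangle inequality and concavity give
\begin{equation}\label{E:cross}
\ts(\gamma_0,\gamma_1')^p+\ts(\gamma_0',\gamma_1)^p\ge L(\gamma)^p+L(\gamma')^p,
\end{equation}
strictly unless $L(\gamma)=L(\gamma')$. Every statement below has a time dual. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Contraction of sets}
We treat both kinds of coefficients at once. For $k\in\{N,N-1\}$ put $\sn:=\sn_{K/k}$ and
\[
\beta^{(t)}(\theta)^N:=t^{N-k}\big[\sn(t\theta)/\sn(\theta)\big]^k,
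\]
with value $\infty$ if $K\theta^2\ge k\pi^2$. Thus $\beta=\sigma_{K,N}$ if $k=N$, and $\beta=\tau_{K,N}$ if $k=N-1$.

\begin{definition}
The space has property $\mathrm C_k^+$ if for every $y\in M$, every compact $A\subset I^-(y)$ of positive measure, and every $t\in(0,1)$,
\[
\m[Z_t(A,y)]\ge\inf_{x\in A}\beta^{(1-t)}(\ts(x,y))^N\,\m[A].
\]
It has property $\mathrm C_k$ if the time dual holds as well.
\end{definition}

Jensen's inequality, applied with the uniform distribution on $A$, shows that $\TMCP^*(K,N)$ and $\TMCP^e(K,N)$ imply $\mathrm C_N^+$. Since $\tau_{K,N}\ge\sigma_{K,N}$, so does $\TMCP(K,N)$. Moreover $\TBM^*(K,N)$ implies $\mathrm C_N$. Indeed, when closed balls $A_1$ shrink to $y$, the compact sets $Z_t(A,A_1)$ decrease to $Z_t(A,y)$.

Under $\mathrm C_k^+$ we have $K\ts^2<k\pi^2$ everywhere. Otherwise, moving $x$ into its past, we find $K\ts(x,y)^2>k\pi^2$. A small closed ball $A$ about $x$ then gives a compact set $Z_t(A,y)$ of infinite measure. So all coefficients below are finite and continuous.

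\begin{lemma}\label{L:plan}
Assume $\mathrm C_k^+$. For every $y\in M$ and every compact $A\subset I^-(y)$ there is a measure $\Pi$ on geodesics from $A$ to $y$ with
\[
(\ev_0)_\sharp\Pi=\m|_A,\qquad(\ev_t)_\sharp\big[\beta^{(1-t)}(L)^N\,\Pi\big]\le\m\quad\text{for all }t\in[0,1).
\]
\end{lemma}

\begin{proof}
Set $r:=\ts(\cdot,y)$ and $b_t:=\beta^{(1-t)}(r)^N$. Since $r=(1-t)r(x)$ on $Z_t(x,y)$, disjoint shells $\{r\in I\}$ have disjoint images. Cutting into thin shells, we get $\m[Z_t(A',y)]\ge\int_{A'}b_t\,\rd\m$ for all compact $A'\subset I^-(y)$.

We use the marriage theorem for measures, a consequence of \cite[Thm.~11]{Str}. If $R$ is a compact relation and two finite measures obey $\mu[E]\le\nu[R(E)]$ for all compact $E$, then some measure on $R$ has first marginal $\mu$ and second marginal at most $\nu$. It yields a probability kernel from $x\in A'$ to $Z_t(x,y)$ which sends $b_t\,\m|_{A'}$ to a measure at most $\m$.

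For $z\in Z_t(x,y)$ we have $b_t(x)\,b_{t'}(z)=b_{t+t'-tt'}(x)$. Hence composing such kernels and joining successive points by geodesics gives a measure $\Pi_j$ with the required bound at all times $i2^{-j}<1$. Any weak limit point of $(\Pi_j)$ obeys it at all dyadic times, and by continuity at all times.
\end{proof}

\subsection{Two entropy inequalities}
For a random variable $X$ with conditional density $f(\cdot|V)$ given $V$, write $H(X|V):=-\E\log f(X|V)$. Let $H_*$ be the entropy of the standard Gaussian on $\R^n$. The next lemma contains bilinear forms of the Gaussian maximum entropy principle and of Stam's inequality \cite{Sta}. The argument is the usual one by mass transport, cf.\ \cite{Co}, here with Knothe's map.

\begin{lemma}\label{L:kn}
Let $X$ be a bounded random vector in $\R^n$ with finite $H(X|V)$. There is a standard Gaussian vector $G=G(X,V)$, independent of $V$, with
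\begin{equation}\label{E:k1}
\E[G\cdot X]\ge n\,e^{(H(X|V)-H_*)/n}.
\end{equation}
If $f(\cdot|V)$ is Lipschitz on $\R^n$ and $\E|\nabla\log f(X|V)|^2<\infty$, then also
\begin{equation}\label{E:k2}
-\E[G\cdot\nabla\log f(X|V)]\ge n\,e^{(H_*-H(X|V))/n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_i$ and $F_i$ be the density and distribution function of $X_i$ given $V$ and $X_1,\dots,X_{i-1}$. Let $\phi$ and $\Phi$ be those of the standard normal law. Set $G_i:=\Phi^{-1}(F_i(X_i))$ and $j_i:=f_i(X_i)/\phi(G_i)$. Then $G$ is standard Gaussian given $V$, and $\E\log\prod_ij_i=H_*-H(X|V)$. The inequality of arithmetic and geometric means and Jensen's inequality give
\[
\sum_i\E[j_i^{\pm1}]\ge n\,e^{\pm(H_*-H(X|V))/n}.
\]
The compactly supported function $\phi(\Phi^{-1}(F_i))$ is absolutely continuous with derivative $-\Phi^{-1}(F_i)f_i$. Integrating by parts,
\[
\E[G_iX_i]=\E\int\phi(\Phi^{-1}(F_i(x)))\,\rd x\ge\E[j_i^{-1}].
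\]
This proves \eqref{E:k1}.

For \eqref{E:k2}, let $G_i^R$ be $G_i$ truncated at $\pm R$. It is absolutely continuous in $x_i$, so $-\E[G_i^R\,\partial_i\log f]=\E[j_i1_{|G_i|<R}]$. Let $R\to\infty$ and sum over $i$.
\end{proof}

\section{Noncollapsed spaces}\label{S:nc}

In this section $\X$ is noncollapsed of dimension $n$, and $N=n$. Until Subsection~\ref{S:end} we fix $p\in(0,1)$ and assume $\mathrm C_k$ for one $k\in\{n,n-1\}$. Distances on $U$ refer to an auxiliary Riemannian metric.

\subsection{First order calculus}
For points $x\ll z\ll y$ of $U$, define $u^\pm\in T_zU$ by
\[
g(u^+(z,y),\cdot)=-\rd_z\ts(z,y),\qquad g(u^-(x,z),\cdot)=\rd_z\ts(x,z)
\]
whenever these differentials exist. For fixed $x$ and $y$ they do for a.e.\ $z$, by property c, and they are locally uniformly bounded.

\begin{lemma}\label{L:vel}
Let $y\in U$. If $u^+(z,y)$ exists, it is a future timelike unit vector, and every geodesic from $z$ to $y$ has initial velocity $\ts(z,y)\,u^+(z,y)$. Moreover, for every compact $A\subset U\cap I^-(y)$ there is $C$ such that all geodesics from $A$ to $y$ satisfy $\operatorname{dist}(\gamma_0,\gamma_s)\le Cs$ for $s\le1/C$.
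\end{lemma}

\begin{proof}
Work in a chart and set $f:=-\ts(\cdot,y)$ and $u:=u^+(z,y)$. The reverse triangle inequality and property b give $g(u,v)\ge|v|_g$ for all future timelike $v$. So $u$ is future timelike with $|u|_g\ge1$.

Let $\gamma$ be a geodesic from $z$ to $y$, and let $v$ be a limit point of $(\gamma_s-z)/|\gamma_s-z|$ as $s\downarrow0$. We have $f(\gamma_s)-f(z)=sL(\gamma)=\ts(z,\gamma_s)$. By property b, $v$ is future causal and $|v|_g=g(u,v)>0$. The reverse Cauchy--Schwarz inequality forces $|u|_g=1$ and $v=|v|_g\,u$. Along the same sequence $sL(\gamma)/|\gamma_s-z|\to|v|_g$. Hence $(\gamma_s-z)/s\to L(\gamma)\,u$.

Now let $z\in A$. Since $u^+$ is a bounded unit field near $z$ and $g$ is continuous, there are a ball $B$ about $z$ and an open cone, containing the future causal vectors at $z$, such that $\rd f(v)\ge c|v|$ a.e.\ on $B$ for all $v$ in the cone. Thus $f(z'')-f(z')\ge c|z''-z'|$ whenever $z',z''\in B$ and $z''-z'$ lies in the cone. After shrinking $B$, this covers all $z'\le z''$ in $B$, by property b. As $f$ grows linearly along geodesics to $y$, the last claim follows by compactness.
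\end{proof}

Inequality \eqref{E:dal} below is the weak d'Alembert comparison, known in related settings from \cite{BBC,BS}. Inequality \eqref{E:bis} is a form of Bishop's inequality.

\begin{lemma}\label{L:comp}
Write $r=\ts(z,y)$ and $u^+=u^+(z,y)$. For $y\in U$ and every Lipschitz function $\psi\ge0$ with compact support in $U\cap I^-(y)$,
\begin{equation}\label{E:dal}
\int r\,\rd\psi(u^+)\,\rd\m(z)\le\int\Big[n-k+kr\frac{\sn'(r)}{\sn(r)}\Big]\psi\,\rd\m(z).
\end{equation}
For $z\in U$, a compact set $A\subset U\cap I^+(z)$, and every $\psi\ge0$ in $C_c(T_zU)$,
\begin{equation}\label{E:bis}
\int_{\{y\in A\,:\,u^+\text{ exists}\}}\psi(ru^+)\Big[\frac r{\sn(r)}\Big]^k\rd\m(y)\le\int_{T_zU}\psi\,\rd\vol_{g_z}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{E:dal}, apply Lemma~\ref{L:plan} to the support of $\psi$. Then
\[
\int\psi(\gamma_t)\,\beta^{(1-t)}(L)^n\,\rd\Pi\le\int\psi(\gamma_0)\,\rd\Pi.
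\]
Differentiate at $t=0$, using Lemma~\ref{L:vel} and dominated convergence.

For \eqref{E:bis}, the time dual of Lemma~\ref{L:plan} gives a measure $\Pi$ on geodesics from $z$ to $A$ with $(\ev_1)_\sharp\Pi=\m|_A$ and $(\ev_t)_\sharp[\beta^{(t)}(L)^n\Pi]\le\m$. Test this with $t^{-n}\psi((\cdot-z)/t)$ in a chart and let $t\downarrow0$. Lemma~\ref{L:vel}, Fatou's lemma, and property a give the claim.
\end{proof}

\subsection{An interpolation inequality}

\begin{proposition}\label{P:key}
Let $t\in(0,1)$, and let $\bpi$ be an optimal plan with $\mu_0\le a_0\m$, $\mu_1\le a_1\m$, and $\mu_t[M\setminus U]=0$. Then $\mu_t=\rho_t\m$, and for $\bpi$-a.e.\ $\gamma$,
\[
\rho_t(\gamma_t)^{-1/n}\ge\beta^{(1-t)}(L(\gamma))\,a_0^{-1/n}+\beta^{(t)}(L(\gamma))\,a_1^{-1/n}.
\]
\end{proposition}

\begin{proof}
\step1{Localization}
By inner regularity and monotone convergence, we may assume that $\bpi$ is carried by a compact set $\Gamma$ of geodesics with cyclically monotone endpoints and with $\gamma_0,\gamma_t,\gamma_1\in U$. By \eqref{E:cross} and compactness, $L(\gamma)$ is a continuous function of $\gamma_t$ on $\Gamma$.

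Fix $z_*\in\ev_t(\Gamma)$ and let $\ell$ be the corresponding length. Let $B$ be a small closed coordinate ball about $z_*$, and set $A_i:=\ev_i(\Gamma\cap\ev_t^{-1}(B))$ for $i=0,1$. As $B$ shrinks, the functions
\[
q^-:=\ts(x,z)/t,\qquad q^+:=\ts(z,y)/(1-t)
\]
converge to $\ell$ uniformly on $A_0\times B\times A_1$. In particular $A_0\ll B\ll A_1$.

We will find constants $\beta_0,\beta_1$, converging to $\beta^{(1-t)}(\ell),\beta^{(t)}(\ell)$ as $B$ shrinks, with the following property. If an optimal plan of mass one on $\Gamma$ has $\mu_i\le a_i\m$ for some numbers $a_0,a_1$, and $\mu_t$ is carried by a compact set $Z\subset\operatorname{int}B$, then
\begin{equation}\label{E:goal}
\m[Z]^{1/n}\ge\beta_0\,a_0^{-1/n}+\beta_1\,a_1^{-1/n}.
\end{equation}
Applied to the normalized restrictions of the given plan to the sets $\{\gamma_t\in Z\}$, this gives $\mu_t\le(\beta_0a_0^{-1/n}+\beta_1a_1^{-1/n})^{-n}\,\m$ on $\operatorname{int}B$, and hence the proposition. From now on $\bpi$ and $Z$ are as in \eqref{E:goal}.

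\step2{Two vector fields}
Define
\[
\kappa:=\frac{\ell\,\sn(\ell)}{\sn(t\ell)\,\sn((1-t)\ell)}>0,\qquad\alpha:=[t(1-t)\kappa]^{n-k},\qquad w^\pm:=(q^\pm)^\alpha u^\pm.
\]
Insert $\psi\,r^{\alpha-1}$ into \eqref{E:dal} and use $\rd r(u^+)=-1$. For $y\in A_1$ and Lipschitz $\psi\ge0$ supported in $B$ we obtain
\begin{equation}\label{E:div1}
\int\rd\psi(w^+)\,\rd\m\le\int(q^+)^{\alpha-1}\Big[\frac{\alpha-1+n-k}{1-t}+kq^+\frac{\sn'}{\sn}\big((1-t)q^+\big)\Big]\psi\,\rd\m.
\end{equation}
Adding the time dual, we get for all $x\in A_0$ and $y\in A_1$
\begin{equation}\label{E:div}
\int\rd\psi(w^+-w^-)\,\rd\m\le D\int\psi\,\rd\m.
\end{equation}
By the addition formula for $\sn$, the constant $D>0$ can be chosen to converge, as $B$ shrinks, to
\[
\ell^{\alpha-1}\Big[\frac{\alpha-1+n-k}{t(1-t)}+k\kappa\Big]=n\kappa\,\ell^{\alpha-1}.
\]

The map $ru^+\mapsto w^+$ is a diffeomorphism of the future cone with Jacobian $\alpha(q^+)^{n(\alpha-1)}(1-t)^{-n}$. So \eqref{E:bis}, its time dual, and Fubini's theorem give, for a.e.\ $z\in B$,
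\begin{equation}\label{E:jac}
w^-(\cdot,z)_\sharp\,\m|_{A_0}\le\vol_{g_z}/J_0,\qquad w^+(z,\cdot)_\sharp\,\m|_{A_1}\le\vol_{g_z}/J_1.
\end{equation}
Here $J_1$ converges to $\alpha\,\ell^{n(\alpha-1)}(1-t)^{k-n}[\ell/\sn((1-t)\ell)]^k$, and $J_0$ to the same expression with $t$ in place of $1-t$. Set
\[
\beta_i:=nJ_i^{1/n}/D.
\]
Then $\beta_1^n\to t^{n-k}[\sn(t\ell)/\sn(\ell)]^k=\beta^{(t)}(\ell)^n$, and likewise $\beta_0\to\beta^{(1-t)}(\ell)$. We now fix $B$.

Consider the costs
\[
c_0(x,z):=-t\,(q^-)^p/p,\qquad c_1(z,y):=-(1-t)(q^+)^p/p.
\]
They are Lipschitz, and $c_0+c_1\ge-\ts(x,y)^p/p$, with equality at $(\gamma_0,\gamma_t,\gamma_1)$ for any geodesic $\gamma$. We have $\rd_zc_0=\xi^-$ and $\rd_zc_1=-\xi^+$, where
\[
\xi^\pm:=\Xi_z(w^\pm),\qquad\Xi_z(w):=-|w|_g^{(p-1)/\alpha-1}\,g_z(w,\cdot).
\]
The map $\Xi_z$ is a diffeomorphism from the future timelike cone onto a convex cone of covectors. Its derivative is symmetric and positive definite: for $|w|_g=1$ it equals $(1-p)/\alpha$ in the direction $w$ and $-g$ on $w^\perp$. The fields $w^\pm$ stay in a compact set of future timelike vectors. Hence
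\begin{equation}\label{E:A}
\xi^+-\xi^-=\mathsf A(w^+-w^-),\qquad\mathsf A:=\int_0^1\mathrm D\Xi_z\big(w^-+s(w^+-w^-)\big)\,\rd s,
\end{equation}
with $\mathsf A$ symmetric and $c\le\mathsf A\le C$.

\step3{Entropic regularization}
Let $\rd z$ be Lebesgue measure on $B$, and write $\m=\varpi\,\rd z$ with $\varpi$ continuous and positive. For $\varepsilon>0$ set
\[
R:=\mu_0\otimes\rd z\otimes\mu_1,\qquad V:=\frac{c_0+c_1}\varepsilon+\varepsilon^{-1/4}\operatorname{dist}(z,Z).
\]
The kernel $\int_Be^{-V}\rd z$ is continuous and positive on $A_0\times A_1$. For such kernels the Schrödinger system is solvable \cite{Be}. That is, there are functions $f_\varepsilon,h_\varepsilon$, bounded above and away from zero, such that
\[
P_\varepsilon:=f_\varepsilon(x)\,h_\varepsilon(y)\,e^{-V}R
\]
has outer marginals $\mu_0$ and $\mu_1$. Among probability measures $Q$ with these marginals it minimizes $\Ent_R(Q)+\int V\rd Q$, since this functional differs from $\Ent_{P_\varepsilon}(Q)$ by a constant.

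We compare with the block approximation, cf.\ \cite{CDPS}, of $\hat\pi:=(\ev_0,\ev_t,\ev_1)_\sharp\bpi$. Partition $A_0$ and $A_1$ into at most $C\varepsilon^{-n}$ sets of diameter at most $\varepsilon$, and cover $Z$ by disjoint cubes of side $\varepsilon$. Let $Q$ give each product cell its $\hat\pi$-mass, distributed proportionally to $R$. Then $Q$ has the right outer marginals, and
\[
\Ent_R(Q)\le C\log(1/\varepsilon),\qquad\int V\rd Q\le\varepsilon^{-1}\int(c_0+c_1)\,\rd\hat\pi+C.
\]
On the other hand, $\Ent_R(P_\varepsilon)\ge-C$. Optimality of $\bpi$ gives $\int(c_0+c_1)\,\rd P_\varepsilon\ge\int(c_0+c_1)\,\rd\hat\pi$. Therefore the middle marginal $\nu_\varepsilon$ of $P_\varepsilon$ obeys
\[
\int\operatorname{dist}(z,Z)\,\rd\nu_\varepsilon\le C\varepsilon^{1/4}\log(1/\varepsilon).
\]
Along a sequence $\varepsilon\to0$, it converges weakly to a probability measure $\nu$ on $Z$. To prove \eqref{E:goal} it suffices to show
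\begin{equation}\label{E:goal2}
\nu\le\big(\beta_0a_0^{-1/n}+\beta_1a_1^{-1/n}\big)^{-n}\,\m.
\end{equation}

\step4{Energy and entropy}
Let $0\le\zeta\le1$ be Lipschitz, with compact support $B'\subset\operatorname{int}B$ and $\theta:=\int\zeta^2\rd\nu>0$. Set $\theta_\varepsilon:=\int\zeta^2\rd\nu_\varepsilon$. Let $\E$ be expectation under $\zeta^2P_\varepsilon/\theta_\varepsilon$, and let $F$ be the density of this measure with respect to $\m\otimes\rd z\otimes\m$. All entropies refer to these reference measures. They are finite, since $F$ is bounded with compact support. Note that $x$ and $y$ are conditionally independent given $z$. Put
\[
W:=\varepsilon^{-1/2}(w^+-w^-),\qquad S:=\varepsilon^{1/2}\,\rd_z\log F.
\]
By \eqref{E:A}, $S-\mathsf AW$ involves only the derivatives of $\zeta$ and $\operatorname{dist}(\cdot,Z)$, and
\begin{equation}\label{E:S}
\E|S-\mathsf AW|^2\le C\big(\varepsilon\operatorname{Lip}(\zeta)^2/\theta_\varepsilon+\varepsilon^{1/2}\big)\longrightarrow0.
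\end{equation}
Apply \eqref{E:div} to $\psi=F(x,\cdot,y)$ and integrate in $x$ and $y$. This gives $\E[\varpi\,S\cdot W]\le D\,\E[\varpi]$. With \eqref{E:S}, $\E|W|^2$ stays bounded and
\begin{equation}\label{E:en}
\limsup_{\varepsilon\to0}\E[\mathsf AW\cdot W]\le D\,\frac{\max_{B'}\varpi}{\min_{B'}\varpi}.
\end{equation}

The conditional density of $z$ given $x$ is Lipschitz, with logarithmic gradient $\varepsilon^{-1/2}\E[S|x,z]$. So \eqref{E:k2}, with a change of sign, provides a standard Gaussian vector $Y_0=Y_0(x,z)$ with
\[
\E[Y_0\cdot S]\ge n\,\varepsilon^{1/2}e^{(H_*-H(z|x))/n}.
\]
Set $j_i:=J_i/\max_{B'}\varpi$. By \eqref{E:jac}, $w^-$ has a bounded conditional density $\eta$ given $z$. If $f$ denotes that of $x$, Jensen's inequality and \eqref{E:jac} yield
\[
H(x|z)-H(w^-|z)=\E\log\frac{\eta(w^-|z)}{f(x|z)}\le\E\log\int_{A_0}\eta(w^-(x',z)|z)\,\rd\m(x')\le-\log j_0.
\]
Thus \eqref{E:k1}, again with a change of sign, provides a standard Gaussian vector $G_0=G_0(x,z)$, independent of $z$, with
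\[
\E[G_0\cdot W]\ge n\,\varepsilon^{-1/2}j_0^{1/n}e^{(H(x|z)-H_*)/n}.
\]
Here we used $\E[G_0\cdot w^+]=0$, which follows from conditional independence.

We have $H(x|z)-H(z|x)=H(x)-H(z)$. Also $H(x)\ge\log(\theta_\varepsilon/a_0)$, because the law of $x$ is at most $a_0\m/\theta_\varepsilon$. Add the two bounds and use the inequality of arithmetic and geometric means. Arguing symmetrically for $y$, we obtain vectors $Y_1(z,y)$ and $G_1(z,y)$ with the same properties, and for $i=0,1$,
\begin{equation}\label{E:low}
\E[Y_i\cdot S+G_i\cdot W]\ge2n\Big[\frac{j_i\,\theta_\varepsilon\,e^{-H(z)}}{a_i}\Big]^{1/(2n)}.
\end{equation}

Take first $\zeta=\zeta_0$, equal to $1$ near $Z$. The left-hand side of \eqref{E:low} is bounded, so $H(z)\ge-C$. Hence the densities of $\zeta_0^2\nu_\varepsilon$ are uniformly integrable. It follows that $\nu=\vartheta\,\rd z$, and that these densities converge to $\vartheta$ weakly in $L^1$.

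\step5{Convergence of the velocities}
This step is a monotonicity argument in the manner of \cite{BM}. Set
\[
\varphi_\varepsilon(z):=\varepsilon\log\int h_\varepsilon(y)\,e^{-c_1(z,y)/\varepsilon}\,\rd\mu_1(y),
\]
with $h_\varepsilon$ normalized so that $\varphi_\varepsilon(z_*)=0$. The law of $y$ given $z$ has $\mu_1$-density $h_\varepsilon e^{-(c_1+\varphi_\varepsilon)/\varepsilon}$. Denote its averages by $\langle\cdot\rangle$. Then $\rd\varphi_\varepsilon=\langle\xi^+\rangle$ lies, together with $\xi^+$, in the convex set
\[
\{-g_z(v,\cdot):v\text{ future timelike},\ |v|_g\ge c,\ |v|\le C\}.
\]
Along a subsequence, $\varphi_\varepsilon\to\varphi$ uniformly and $\rd\varphi_\varepsilon\to\rd\varphi$ weakly$^*$. By convexity $\rd\varphi$ lies a.e.\ in the same set. Put $\bar w(z):=\Xi_z^{-1}(\rd\varphi)$.

Apply \eqref{E:div1} to $\psi\,h_\varepsilon e^{-(c_1+\varphi_\varepsilon)/\varepsilon}$ and integrate with respect to $\mu_1$. This gives
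\[
\int\Big[\rd\psi(\langle w^+\rangle)+\frac\psi\varepsilon\big\langle(\xi^+-\rd\varphi_\varepsilon)(w^+)\big\rangle\Big]\rd\m\le C\int\psi\,\rd\m.
\]
The second average is nonnegative. Indeed, it is unchanged if $\Xi_z^{-1}(\rd\varphi_\varepsilon)$ is subtracted from $w^+$, and $\Xi_z$ is monotone. Choose $\psi:=\zeta_0(\varphi_\varepsilon-\varphi+\delta_\varepsilon)$ with $\delta_\varepsilon:=\|\varphi_\varepsilon-\varphi\|_\infty+\varepsilon$. Since $\varepsilon\zeta_0\le\psi\le2\delta_\varepsilon$, we get
\[
\int\zeta_0\big\langle(\xi^+-\rd\varphi)(w^+)\big\rangle\,\rd\m\le C\delta_\varepsilon.
\]
Moreover $\int\zeta_0\langle(\xi^+-\rd\varphi)(\bar w)\rangle\,\rd\m\to0$ by weak$^*$ convergence. Subtracting and using the strong monotonicity of $\Xi_z$ on compact sets,
\begin{equation}\label{E:conv}
\int\zeta_0\big\langle|w^+-\bar w|^2\big\rangle\,\rd\m\longrightarrow0.
\end{equation}

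\step6{The sharp bound}
Let $z_0\in Z$ be a Lebesgue point of $\vartheta$ and $\bar w$ with $\vartheta(z_0)>0$. Step 4 is valid in any linear coordinates. Choose them so that $\mathrm D\Xi_{z_0}(\bar w(z_0))$ is the identity. Let $B'$ be the ball of small radius $\delta$ about $z_0$, and let $\zeta=1$ on the concentric ball of radius $\delta(1-\delta)$. Below, $o(1)$ refers to letting first $\varepsilon\to0$ and then $\delta\to0$.

We have $H(z)\le\log|B'|$ and $\theta_\varepsilon/|B'|=\vartheta(z_0)+o(1)$. Set
\[
b_i:=\Big[\frac{J_i\,\vartheta(z_0)}{a_i\,\varpi(z_0)}\Big]^{1/n},\qquad b:=b_0+b_1,\qquad Y:=\sum_i\sqrt{b_i}\,Y_i,\qquad G:=\sum_i\sqrt{b_i}\,G_i.
\]
Then \eqref{E:low} and \eqref{E:S} give
\begin{equation}\label{E:low2}
\E[(\mathsf AY+G)\cdot W]\ge2nb-o(1).
\end{equation}

Write $\bar Y_i:=\E[Y_i|z]$. By conditional independence and $\E[G_i|z]=0$,
\begin{align*}
\E|Y+G|^2&=\E\Big|\sum_i\sqrt{b_i}\,\bar Y_i\Big|^2+\sum_ib_i\,\E|Y_i-\bar Y_i+G_i|^2\\
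&\le2\sum_ib_i\big(\E|\bar Y_i|^2+\E|Y_i-\bar Y_i|^2+\E|G_i|^2\big)=4nb.
\end{align*}

As $\varepsilon\to0$, $w^+-\bar w(z)$ tends to zero in probability, by \eqref{E:conv} and uniform integrability. So does $w^+-w^-$, by \eqref{E:en}. Weak $L^1$-convergence and the choice of $z_0$ give $\E|\bar w(z)-\bar w(z_0)|=o(1)$. Hence the bounded matrices $\mathsf A$ and $\mathsf A^{-1}$ converge to the identity in probability. Since $Y$ and $G$ have bounded fourth moments, the Cauchy--Schwarz inequality and \eqref{E:en} yield
\begin{align*}
\E[(\mathsf AY+G)\cdot W]&\le\E\big[\mathsf A^{-1}(\mathsf AY+G)\cdot(\mathsf AY+G)\big]^{1/2}\,\E[\mathsf AW\cdot W]^{1/2}\\
&\le(4nbD)^{1/2}+o(1).
\end{align*}
Comparing with \eqref{E:low2}, we find $nb\le D$. As $\vartheta/\varpi=\rd\nu/\rd\m$, this is \eqref{E:goal2} at $z_0$, and $\nu$-a.e.\ point is an admissible $z_0$.
\end{proof}

\subsection{The pathwise inequality}
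Call an optimal plan \emph{tame} if $\mu_0$ and $\mu_1$ are absolutely continuous and $\mu_t[M\setminus U]=0$ for all $t$. The factor $2$ in the next proof goes back to Rajala and Sturm \cite{RS}.

\begin{proposition}\label{P:path}
A tame plan $\bpi$ is concentrated on a timelike nonbranching set. For every $t$ we have $\mu_t=\rho_t\m$, and \eqref{E:path} holds $\bpi$-a.e.\ with $\beta$ in place of $\tau_{K,n}$.
\end{proposition}

\begin{proof}
The plan is an increasing limit of restrictions to compact sets with bounded endpoint densities. Proposition~\ref{P:key} thus gives absolute continuity of all $\mu_t$.

\step1{Injectivity of $\ev_t$}
Fix $t\in(0,1)$. We claim that $\ev_t$ is injective on a set of full $\bpi$-measure. It suffices to treat one of the above restrictions, for which all $\rho_s$ are bounded.

Fix $\delta>0$ and $s,s'\in[\delta,1-\delta]$. Let $\bpi'\le\bpi$ be nonzero, with densities $\rho'_s$. Apply Proposition~\ref{P:key} to its restriction to $[s,1]$ or to $[0,s]$, and drop one summand. This gives
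\begin{equation}\label{E:sup}
\|\rho'_{s'}\|_\infty\le\big(1+\omega(|s-s'|)\big)\|\rho'_s\|_\infty,
\end{equation}
where $\omega(0+)=0$ and $\omega$ does not depend on $\bpi'$.

Disintegrate $\bpi=\int\bpi_z\,\rd\mu_t(z)$ over $\ev_t$, and set $\Theta:=\int\bpi_z\otimes\bpi_z\,\rd\mu_t(z)$. If the claim fails, then $\Theta[\gamma\ne\gamma']>0$. By continuity of geodesics, we can choose $\delta$ and a finite grid in $[\delta,1-\delta]$ containing $t$ with two properties. Its mesh is so small that $(1+\omega)^2<2$ for adjacent times, and with positive $\Theta$-measure $\gamma$ and $\gamma'$ differ at a grid time.

Since $\gamma_t=\gamma'_t$, there are then adjacent grid times $s,s'$ and a Borel set $E$ such that
\[
\{\gamma_s=\gamma_s',\ \gamma_{s'}\in E,\ \gamma'_{s'}\notin E\}
\]
has positive $\Theta$-measure. Let $\bpi^1,\bpi^2\le\bpi$ be the marginals of $\Theta$ restricted to this set. They have a common nonzero density $\rho$ at time $s$, and their marginals at time $s'$ are mutually singular. Apply \eqref{E:sup} first to $(\bpi^1+\bpi^2)/2$ and then to each $\bpi^i$:
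\[
\|\rho\|_\infty\le\frac{1+\omega}2\max_i\|\rho^i_{s'}\|_\infty\le\frac{(1+\omega)^2}2\|\rho\|_\infty.
\]
This is a contradiction.

\step2{Conclusion}
Intersecting the sets of Step 1 over rational $t$ gives a timelike nonbranching set. Next, restrict $\bpi$ to $\{\rho_0(\gamma_0)\le a_0,\ \rho_1(\gamma_1)\le a_1\}$. By Step 1, the density of this restriction at time $t$ agrees with $\rho_t$ at $\gamma_t$, for a.e.\ $\gamma$ in this set. Apply Proposition~\ref{P:key} to it, and let $a_0,a_1$ run through the positive rationals.
\end{proof}

\begin{lemma}\label{L:ex}
Every absolutely continuous timelike $p$-dualizable pair is joined by a tame plan.
\end{lemma}

\begin{proof}
Split a chronological optimal coupling into countably many pieces whose marginals have bounded densities and compact supports $A_0\ll A_1$ in $U$. Replacing each piece by an optimal plan with the same marginals preserves optimality of the sum. So we may assume that $\mu_0$ and $\mu_1$ have this form.

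Choose $y_1,y_2,\dots$ independently with law $\mu_1$. Almost surely $\mu_1^j:=j^{-1}\sum_{i\le j}\delta_{y_i}$ converges weakly to $\mu_1$. By \eqref{E:bis}, for a.e.\ $x$ the law of $\rd_x\ts(x,y_i)^p$ has no atoms. So almost surely, for $i\ne i'$, the function $\ts(\cdot,y_i)^p-\ts(\cdot,y_{i'})^p$ has nonzero differential a.e.\ on $A_0$. Its level sets in $A_0$ are therefore null. Fix such a sequence.

By Kantorovich duality there are numbers $\psi_i$ such that an optimal coupling of $\mu_0$ and $\mu_1^j$ sends $x$ to a maximizer of $i\mapsto\ts(x,y_i)^p+\psi_i$. The sets $E_i\subset A_0$ where $i$ is the only maximizer cover $A_0$ up to a null set. By \eqref{E:cross}, the sets $Z_t(E_i,y_i)$ are disjoint for $t\in(0,1)$.

Let $\Pi_i$ be given by Lemma~\ref{L:plan} for $A_0$ and $y_i$. Then $\sum_i(\rho_01_{E_i})(\gamma_0)\,\Pi_i$ is an optimal plan from $\mu_0$ to $\mu_1^j$. Its marginal at time $t<1$ is at most $C_t\,\m$, with $C_t$ independent of $j$. A weak limit point as $j\to\infty$ keeps these bounds. It is optimal, since $\ts^p$ is continuous and all couplings on $A_0\times A_1$ are causal.
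\end{proof}

\subsection{From reduced to sharp coefficients}
The computation in Step 1 below is the one-dimensional self-improvement of Cavalletti and Sturm \cite{CS}.

\begin{proposition}\label{P:sharp}
Property $\mathrm C_n$ implies $\mathrm C_{n-1}$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove $\mathrm C_{n-1}^+$. Fix $y$ and put $r:=\ts(\cdot,y)$. Let $A$ be compact, of positive measure, and contained in a shell $\{R\le r\le R/(1-\delta)\}$. Take $\Pi$ from Lemma~\ref{L:plan} with $k=n$. For $\varrho\in(0,R)$, let $\gamma(\varrho)$ be the point of $\gamma$ where $r=\varrho$. By Fubini's theorem, the image of $\Pi\otimes\rd\varrho$ under $(\gamma,\varrho)\mapsto\gamma(\varrho)$ has an $\m$-density $\omega$. Set $h_\gamma(\varrho):=1/\omega(\gamma(\varrho))$, which is positive and finite almost everywhere.

\step1{Concavity along rays}
Let $I_0,I_1\subset(0,R)$ be compact intervals with $I_1$ to the left of $I_0$. Let $T\colon I_0\to I_1$ be the increasing affine bijection. Consider the segments from $\gamma(\varrho)$ to $\gamma(T\varrho)$, where $\gamma$ is distributed by $\Pi$ and $\varrho$ is uniform on $I_0$.

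This plan is optimal. Indeed, $\ts(z,z')\le r(z)-r(z')$ for $z\le z'\ll y$, with equality on the segments, and on the line the monotone coupling maximizes concave functions of the displacement. Its density at time $s$ is $\omega1_{\{r\in I_s\}}/|I_s|$, where $I_s:=(1-s)I_0+sI_1$. So it is tame.

Apply Proposition~\ref{P:path} at time $1/2$ and vary the intervals, first with $|I_1|/|I_0|$ fixed and rational. By Fubini's theorem, for $\Pi$-a.e.\ $\gamma$ the following holds. For a.e.\ pair $\varrho\pm d$ in $(0,R)$ and every affine function $\lambda$ which is positive at these two points, $f:=(\lambda h_\gamma)^{1/n}$ obeys
\[
f(\varrho)\ge\sigma_{K,n}^{(1/2)}(2d)\,\big[f(\varrho-d)+f(\varrho+d)\big].
\]
So $f$ is locally essentially bounded, and $f''+Kf/n\le0$ in distributions where $\lambda>0$. In particular, $h_\gamma$ has a positive, locally semiconcave representative.

At a point where $w:=\log h_\gamma$ is twice differentiable, writing $a:=\lambda'/\lambda$, we get
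\[
w''-a^2+(w'+a)^2/n+K\le0\qquad\text{for all }a\in\R.
\]
The choice $a=w'/(n-1)$ gives $w''+(w')^2/(n-1)+K\le0$. Hence $f:=h_\gamma^{1/(n-1)}$ obeys $f''+Kf/(n-1)\le0$ in distributions. By Sturm comparison, $KR^2\le(n-1)\pi^2$ and
\begin{equation}\label{E:ray}
(1-t)\,h_\gamma((1-t)\varrho)\ge\tau_{K,n}^{(1-t)}(\varrho)^n\,h_\gamma(\varrho).
\end{equation}
As $y$ and $A$ were arbitrary, it follows as in Section~\ref{S:pre} that $K\ts^2<(n-1)\pi^2$ everywhere.

\step2{Contraction}
Choose $s\in(\delta,2\delta)$ such that $\omega(\gamma_s)>0$ for $\Pi$-a.e.\ $\gamma$; almost every $s$ will do. Set $A':=Z_s(A,y)\subset\{r<R\}$. By Lemma~\ref{L:plan},
\[
\m[A'\cap\{\omega>0\}]\ge\inf_A\sigma_{K,n}^{(1-s)}(r)^n\,\m[A].
\]
By the definition of $h_\gamma$ and by \eqref{E:ray},
\begin{align*}
\m[Z_{s+t-st}(A,y)]&\ge\m[Z_t(A',y)]\\
&\ge(1-t)\iint1_{A'}(\gamma(\varrho))\,h_\gamma((1-t)\varrho)\,\rd\varrho\,\rd\Pi\\
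&\ge\inf_{A'}\tau_{K,n}^{(1-t)}(r)^n\;\m[A'\cap\{\omega>0\}].
\end{align*}
Choose $t$ so that $s+t-st$ is a prescribed time. This gives $\mathrm C_{n-1}^+$ for $A$ up to a factor which tends to $1$ as $\delta\to0$, locally uniformly in $R$. Cut a general compact set into such shells. Their images are disjoint, so summing and letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{S:end}
By Section~\ref{S:pre}, each of (i) and (iii) implies $\mathrm C_n$. Proposition~\ref{P:sharp} gives $\mathrm C_{n-1}$. Then Lemma~\ref{L:ex} and Proposition~\ref{P:path} with $k=n-1$ give (vii) for every $p$. If $U=M$, all optimal plans between absolutely continuous measures are tame, which proves the last assertion.

Assume (vii). For $N'\ge n$ we have $\tau_{K,N'}^{(t)}(\theta)^{N'}\le t^{N'-n}\,\tau_{K,n}^{(t)}(\theta)^n$ by \cite[Lem.~1.2]{Stu}. So Hölder's inequality extends \eqref{E:path} from $n$ to $N'$. Integration gives $\TCD_p(K,n)$, and hence $\TCD_p^*(K,n)$. By \cite[Prop.~3.39]{B}, whose proof uses only Jensen's inequality, \eqref{E:path} with $\sigma$ in place of $\tau$ implies $\TCD_p^e(K,n)$. This proves (vi).

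Next, (vi) implies (iv) by \cite[Prop.~3.11]{B}. Also (vi) implies (ii), and (v) implies (i), by \cite[Prop.~4.9]{B} and \cite[Prop.~3.11]{CM} applied to $\X$ and its reversal. The implications from (vi) to (v), from (iv) to (iii), and from (ii) to (i) are trivial. \qed

\section{Timelike essential nonbranching}\label{S:enb}

In this section $\X$ satisfies only the hypothesis of Theorem~\ref{T:enb}. In particular it has property $\mathrm C_N$.

For compact sets $A\ll Y$ and a continuous $\psi\colon Y\to\R$, let $\Gamma(A,Y,\psi)$ be the compact set of geodesics from $A$ to $Y$ for which $\gamma_1$ maximizes $\ts(\gamma_0,\cdot)^p+\psi$ on $Y$. The following lemma adapts an argument of Cavalletti and Huesmann \cite{CH}.

\begin{lemma}\label{L:ch}
We have $\m[\ev_t(\Gamma(A,Y,\psi))]\ge(1-t)^Ne^{-Ct}\,\m[A]$ for $t\in(0,1)$, where $C$ depends only on $K$, $N$, and an upper bound for $\ts$ on $A\times Y$.
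\end{lemma}

\begin{proof}
Suppose first that $Y=\{y_1,\dots,y_j\}$. Let $E_i$ be the set of $x\in A$ whose first maximizer is $y_i$. By \eqref{E:cross} the sets $Z_t(E_i,y_i)$ are disjoint. Now use $\mathrm C_N^+$, inner regularity, and $\sigma_{K,N}^{(1-t)}(\theta)^N\ge(1-t)^Ne^{-Ct}$.

In general, take finite sets $Y_j$ increasing to a dense subset of $Y$. All limit points of geodesics in $\Gamma(A,Y_j,\psi)$ belong to $\Gamma(A,Y,\psi)$. So every neighborhood of $\ev_t(\Gamma(A,Y,\psi))$ contains $\ev_t(\Gamma(A,Y_j,\psi))$ for large $j$. Outer regularity gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:enb}]
Clearly (ii) implies (i).

Assume (i) for an exponent $p$. By \cite[Thm.~4.16, Rem.~4.18]{B}, every chronological optimal coupling of compactly supported measures whose first marginal has bounded density is induced by a map. Suppose the first half of (iii) fails for $S$, and set $u:=\max_{y\in S}\ts(\cdot,y)$. Geodesics from $x$ to two different maximizers differ at some rational proper time $\varrho<u(x)$.

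Hence, for one $\varrho$ and a compact set $A$ of positive measure, we can measurably select for each $x\in A$ two different points $T_1x$, $T_2x$ in a compact subset of $\{u>0\}$ with $\ts(x,T_ix)=u(x)-u(T_ix)=\varrho$. Send half of the uniform distribution on $A$ along each $T_i$. We have $\ts(x,z)\le u(x)-u(z)$ whenever $x\le z$ and $u(z)>0$. So Jensen's inequality shows that this coupling is optimal, a contradiction. The second half of (iii) is dual.

Now assume (iii) and fix any $p\in(0,1)$. We show that if $\bpi$ is optimal and $\mu_0$ is absolutely continuous, then $\ev_0$ is injective on a set of full measure. Together with the time dual, this gives (ii). Suppose the claim fails.

\step1{Many points of branching}
After restricting $\bpi$ to an initial time interval, its endpoint coupling is not induced by a map. By disintegration and inner regularity we find a compact set $A$ of positive measure and disjoint compact sets $Y_1,Y_2$, with $A\ll Y:=Y_1\cup Y_2$, having the following property. Each $x\in A$ has a partner in $Y_1$ and a partner in $Y_2$, all these pairs lying in one cyclically monotone set.

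Since $\ts^p$ is continuous on $A\times Y$, Rockafellar's construction gives a continuous $\psi$ on $Y$ such that both partners attain $\varphi(x):=\max_Y[\ts(x,\cdot)^p+\psi]$. Thus $\Gamma:=\Gamma(A,Y,\psi)$ contains both sets $\Gamma_i:=\Gamma(A,Y_i,\psi)$.

We use the overlap argument of Gigli \cite{G}. For small $t<1/2$, both sets $\ev_t(\Gamma_i)$ lie in a neighborhood of $A$ of measure less than $3\m[A]/2$. By Lemma~\ref{L:ch}, each has measure more than $3\m[A]/4$. So their intersection has positive measure. Fix such a $t$.

If $\gamma,\gamma'\in\Gamma$ meet at time $t$, the definition of $\Gamma$ forces equality in \eqref{E:cross}. They then have equal lengths, and exchanging their parts after time $t$ gives elements of $\Gamma$. In particular,
\[
\chi(\gamma):=t\,L(\gamma)^p-\varphi(\gamma_0)
\]
is a continuous function of $\gamma_t$ alone.

Write $\gamma\langle\varrho\rangle$ for the point of $\gamma$ at proper time $\varrho$ after $\gamma_t$. By countable additivity, there are $\varrho>0$, a compact set $W\subset\ev_t(\Gamma_1)\cap\ev_t(\Gamma_2)$ of positive measure, and a compact set $A'\subset A$ with $A'\ll W$, such that every $z\in W$ has two properties:
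\begin{itemize}
\item $z=\gamma_t$ for some $\gamma\in\Gamma$ starting in $A'$;
\item two geodesics in $\Gamma$ passing through $z$ at time $t$ have $(1-t)L>\varrho$ and different points $\gamma\langle\varrho\rangle$.
\end{itemize}

\step2{Moving backward}
Let $z=\gamma_t\in W$, where $\gamma\in\Gamma$ starts in $A'$. For $x\in A'$,
\[
t^{1-p}\ts(x,z)^p+(1-t)L(\gamma)^p\le\ts(x,\gamma_1)^p\le\varphi(x)-\psi(\gamma_1),
\]
with equality for $x=\gamma_0$. So equality holds for every maximizer $x$ of $\ts(\cdot,z)^p-t^{p-1}\varphi$ on $A'$. Any geodesic from such an $x$ to $z$, continued by $\gamma$, therefore belongs to $\Gamma$. The time dual of Lemma~\ref{L:ch} now gives $c>0$ with
\begin{equation}\label{E:back}
\m[\{\gamma_s:\gamma\in\Gamma,\ \gamma_t\in W'\}]\ge c\,\m[W']
\end{equation}
for all compact $W'\subset W$ and all $s\in[2t/3,t]$.

\step3{Level sets of $\chi$}
Slicing a transport along level sets of its potential is an idea from \cite{CaMi}. Let $\gamma,\gamma'\in\Gamma$ have lengths $\ell,\ell'$. By concavity,
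\begin{equation}\label{E:lev}
\ts(\gamma_0,\gamma_1')^p\le\varphi(\gamma_0)-\psi(\gamma_1')\le\big(t\ell+(1-t)\ell'\big)^p+\chi(\gamma')-\chi(\gamma).
\end{equation}
Suppose that $|\chi(\gamma)-\chi(\gamma')|\le2\varepsilon$, and that $\gamma_s=\gamma'_{s'}$ for some $s,s'\in[2t/3,t]$. We claim
\begin{equation}\label{E:ss}
|s-s'|\le C\varepsilon.
\end{equation}

Put $\lambda:=s\ell+(1-s')\ell'$. Then $\ts(\gamma_0,\gamma_1')\ge\lambda$ and $\ts(\gamma_0',\gamma_1)\ge\ell+\ell'-\lambda$. By the definition of $\Gamma$ and strict concavity, $\lambda$ cannot lie strictly between $\ell$ and $\ell'$. As $s<1/2$, this gives $s|\ell-\ell'|\le|s-s'|\ell'$.

On the other hand, \eqref{E:lev} and its counterpart with $\gamma,\gamma'$ exchanged give
\[
C\varepsilon\ge|\lambda-t\ell-(1-t)\ell'|=|(s-t)(\ell-\ell')+(s-s')\ell'|\ge|s-s'|\,\ell'/2.
\]
The last step uses $t-s\le s/2$. Lengths are bounded below on $\Gamma$, so \eqref{E:ss} follows.

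\step4{Conclusion}
By repeated bisection of the range of $\chi$, there are $a\in\R$ and $\varepsilon_j\downarrow0$ such that $W_j:=W\cap\{|\chi-a|\le\varepsilon_j\}$ has measure at least $c\varepsilon_j$. Consider the compact sets
\[
T_j:=\{\gamma_s:\gamma\in\Gamma,\ \gamma_t\in W_j,\ s\in[2t/3,t]\}.
\]
By \eqref{E:ss} and \eqref{E:back}, $T_j$ contains at least $c/\varepsilon_j$ disjoint time slices, each of measure at least $c\varepsilon_j$. So the decreasing intersection $T$ of the $T_j$ has positive measure. By compactness, $T$ consists of the points $\gamma_s$ with $s\in[2t/3,t]$ and $\gamma$ in
\[
\Gamma^a:=\{\gamma\in\Gamma:\gamma_t\in W,\ \chi(\gamma)=a\}.
\]

Let $S$ be the compact set $\{\gamma\langle\varrho\rangle:\gamma\in\Gamma^a\}$. For $\gamma,\gamma'\in\Gamma^a$ and $s\le t$, inequality \eqref{E:lev} and the reverse triangle inequality give
\[
\ts(\gamma_s,\gamma'\langle\varrho\rangle)\le(t-s)L(\gamma)+\varrho.
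\]
Equality holds whenever $\gamma'_t=\gamma_t$. By the choice of $W$, every point of $T$ therefore has two different maximizers on $S$. This contradicts (iii).
\end{proof}

\appendix
\section{Spacetimes with continuous metric}\label{S:app}

\begin{proposition}\label{P:ex}
Suppose $\X$ is induced by an $n$-dimensional globally hyperbolic spacetime with continuous metric $g$, and $\m=\vol_g$. Assume there is a smooth future timelike vector field $e$ whose local flow $\Phi$ obeys $|\Phi_a^*g-g|\le C|a|$ on compact sets, for small $|a|$. Then $\X$ is noncollapsed of dimension $n$, with $U=M$.
\end{proposition}

\begin{proof}
Property b follows from strong causality, by comparing $g$ near $z$ with constant metrics having slightly wider and slightly narrower cones.

For property c, let $(x,y)$ range over a compact subset of $\{x\ll y\}$. Parametrize a maximizer $\gamma\colon[0,T]\to M$ from $x$ to $y$ by Riemannian arclength. Then $T\le C$ and $c\le g(\dot\gamma,e)\le C$. For a large $\Lambda$ and a small $b>0$, solve
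\[
\dot a=\Lambda a-b\,|\dot\gamma|_g^2,\qquad a(T)=0.
\]
Then $a\ge0$, and $a$ and $\dot a$ are $O(b)$. The curve $\tilde\gamma:=\Phi_a(\gamma)$ obeys
\[
g(\dot{\tilde\gamma},\dot{\tilde\gamma})\ge|\dot\gamma|_g^2+2\dot a\,g(\dot\gamma,e)-Ca\ge(1-Cb)\,|\dot\gamma|_g^2,
\]
provided first $\Lambda$ is large and then $b$ is small. So it is a future causal curve from $\Phi_{a(0)}(x)$ to $y$ of length at least $\ts(x,y)-Cb$. Moreover,
\[
a(0)\ge b\,e^{-\Lambda T}\,\ts(x,y)^2/T\ge cb.
\]
Hence $\ts(\Phi_\delta(x),y)\ge\ts(x,y)-C\delta$ for small $\delta>0$. Every $x'$ within distance $c\delta$ of $x$ lies in the past of $\Phi_\delta(x)$, so $\ts(x',y)\ge\ts(x,y)-C\delta$. The second variable is treated dually.
\end{proof}

\end{document}
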